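\documentclass[11pt,letterpaper]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[T1]{fontenc}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\vcg}{\mathrm{VCG}}
\newcommand{\rvcg}{\mathrm{rVCG}}
\newcommand{\hvcg}{\mathrm{hVCG}}
\newcommand{\MSW}{\mathrm{MSW}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\bh}{\mathbf h}
\newcommand{\bv}{\mathbf v}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf 0}
\newcommand{\cF}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{The Distance to Utopia: Random Handicaps and\\
Tight Bounds for Externality-Resistant Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
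\maketitle

\noindent\begin{minipage}{\textwidth}\scriptsize
``And that which you cannot turn to good, so to order it that it be not very bad.''
\par
--- Sir Thomas More, \emph{Utopia}, Book 1.
\end{minipage}

\begin{abstract}
We determine how much spite or altruism an auction can withstand while
giving every agent her VCG utility, up to an additive $\epsilon$, in
undominated strategies. In the worst single-parameter setting with at
most $r\ge 2$ winners, and without payments to the agents, the answer is
$\Theta(\epsilon^2/r^2)$, however many agents take part. This improves
the $\Omega(\epsilon^2/n^3)$ guarantee of Fiat, Karlin, Koutsoupias and
Vidali for $n$ agents, and answers two of their questions.
\end{abstract}

\section{Introduction}

\subsection{Externalities}

The runner-up in a second-price auction decides what the winner pays, and
the decision costs her nothing. If she dislikes the winner even slightly,
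she has a reason to overbid. If she is fond of the winner, she has a
reason to underbid. Such behavior has been studied both in theory and in
the laboratory \cite{Levine,Morgan,Brandt,Cooper}. In a common model,
agent $i$ maximizes her own \emph{base utility} plus $\gamma_{ij}$ times
the base utility of each other agent $j$.

Complete immunity to these motives is expensive. Aradhye, Lagziel and
Solan \cite{ALS} show that, for lexicographically spiteful bidders, the
only deterministic single-item mechanisms that are individually rational
and truthful are sequential posted prices. Bierbrauer, Ockenfels, Pollak
and R\"uckert \cite{BOPR} design mechanisms for trade and taxation that
are robust to social preferences. There are also positive results for
altruistic agents \cite{BHS}, and for Bayesian agents with independent
types \cite{DM}.

We follow Fiat, Karlin, Koutsoupias and Vidali \cite{FKKV}, who assume no
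prior and ask for approximate immunity. Values lie in $[0,1]$, and all
that is known about the externalities is that $|\gamma_{ij}|\le\gamma$.
The aim is that, whichever undominated strategies are played, the base
utility $u_j$ of every agent $j$ should satisfy
\begin{equation}\label{eq:utopia}
u_j\ \ge\ (1-\delta)\,u_j^{\vcg}(\bv)-\epsilon .
\end{equation}
Here $u_j^{\vcg}(\bv)$ is her utility in Utopia, where VCG is run and
everyone bids her true value.

\subsection{Optimal Externality Resistance}

The $\rvcg$ mechanism of \cite{FKKV} achieves \eqref{eq:utopia} for $n$
agents when $\gamma<\epsilon\delta/(8(1-\delta)^2n^3)$. Its authors ask
whether larger values of $\gamma$ can be tolerated, and whether there is
a limit that holds for all mechanisms. We know of no later progress on
either question, and we answer both.

Let $r\le n$ be the largest number of agents that can be served together.
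\begin{enumerate}
\item A new mechanism, $\hvcg$, achieves \eqref{eq:utopia} whenever
$\gamma\le\epsilon\delta/(12r^2)$ (Theorem~\ref{thm:main}). For matroids,
$\gamma\le\epsilon\delta/(12r)$ suffices. For $\delta\le1/2$, the gain
over \cite{FKKV} is a factor $\Omega(n)$ in every setting and a factor
$\Omega(n^3)$ for a single item.
\item There are settings in which every mechanism that achieves
\eqref{eq:utopia} without paying the agents needs
$\gamma=O((\epsilon+\delta)^2/r^2)$ (Theorem~\ref{thm:lower}). Message
spaces are arbitrary here, so asking the agents to report their
externalities does not help.
\end{enumerate}
The bounds match at $\delta=\epsilon$. Thus, for a small additive error
$\epsilon$, the best worst-case tolerance is $\Theta(\epsilon^2/r^2)$, or
$\Theta(\epsilon^2/n^2)$ in terms of $n$ alone. For $r$ identical items,
with the error bounded in both directions, it is $\Theta(\epsilon^2/r)$.

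\subsection{Handicapped Mechanisms}

The $\rvcg$ mechanism occasionally picks a uniformly random agent and
runs on her a strongly truthful mechanism, which punishes lies. A similar
mixture appears in Nissim, Smorodinsky and Tennenholtz \cite{NST}. We
keep the idea of giving up probability $\delta$ to make lying costly. But
a uniform choice spends most of this probability on agents whose bids
affect nobody.

We instead subtract random \emph{handicaps} from some of the bids. When a
winner is handicapped, those who set her price get a chance to win in her
place, so their bids acquire consequences for themselves. Other agents
now set the prices, and so we repeat the step a geometric number of
times. The effect is that nobody can change the utilities of others
without a proportional change in her own probability of service.

Each realization of $\hvcg$ is an affine maximizer with the usual
payments \cite{Roberts}. Related perturbations have served other
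purposes: stability in online learning \cite{KV}, implicit computation of
payments by recursively lowering bids \cite{BKS}, and privacy \cite{HK}.
Chiesa, Micali and Zhu \cite{CMZ} use monotone allocation rules to
confine undominated bids to an interval, for agents who are unsure of
their own values.

\subsection{The Solution Concept}\label{sec:concept}

The type $t_i$ of agent $i$ consists of a value $v_i\in[0,1]$ and
parameters $\gamma_{ij}\in[-\gamma,\gamma]$, $j\ne i$. A type is
\emph{standard} if these parameters are all zero. A mechanism receives a
message from each agent, and serves agent $i$ with probability $x_i$ for
an expected payment $p_i$. Her base utility and her
\emph{externality-modified} utility are
\[
u_i=v_ix_i-p_i,\qquad \widehat u_i=u_i+\sum_{j\ne i}\gamma_{ij}u_j .
\]
For a given type $t_i$, one message \emph{weakly dominates} another if it
makes $\widehat u_i$ at least as large, whatever the messages and values
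of the other agents. It \emph{strictly dominates} if it always makes
$\widehat u_i$ larger.

Following \cite{BLP,FKKV}, a mechanism \emph{implements} a predicate in
undominated strategies if there are sets of messages $D_i(t_i)$ such that
\begin{enumerate}
\item the predicate holds whenever every agent $i$ sends a message in
$D_i(t_i)$, and
\item every message outside $D_i(t_i)$ is weakly dominated, for $t_i$, by
a message in $D_i(t_i)$.
\end{enumerate}
The implementation is \emph{strict} if the domination in the second
condition is strict. In that case every undominated message lies in
$D_i(t_i)$.

Our mechanism meets the strict definition, and our impossibility results
assume only the weak one. The second condition is a form of Jackson's
boundedness requirement \cite{Jackson}. The undominated messages of any
finite mechanism satisfy it.

\section{Handicapped Mechanisms}\label{sec:handicap}

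A \emph{setting} is a family $\cF$ of subsets of the $n$ agents, namely
the sets that can be served. As in \cite{FKKV}, it is feasible to serve
any single agent, or nobody. The \emph{rank} of the setting is
$r=\max_{S\in\cF}|S|$. Fix an order on $\cF$. For $\by\in\R^n$ let
\[
\MSW(\by)=\max_{S\in\cF}\ \sum_{j\in S}y_j,
\]
and let $S(\by)$ be the first set that attains the maximum. We write
$\be_j$ for the $j$-th unit vector and $z^+$ for $\max(z,0)$.

Given bids $\bb\in[0,1]^n$ and handicaps $\bh\in\R^n_{\ge0}$, let
$X_j(\bb,\bh)$ be the indicator of $j\in S(\bb-\bh)$, and let
\[
R_j(\bb,\bh)=\MSW(\bb-\bh)-\MSW(\bb-\bh-b_j\be_j).
\]
Note that $0\le R_j\le b_jX_j$. The mechanism $\vcg_\bh$ serves
$S(\bb-\bh)$ and charges agent $j$ the nonnegative amount $b_jX_j-R_j$.
Her base utility is then
\begin{equation}\label{eq:split}
R_j(\bb,\bh)+(v_j-b_j)\,X_j(\bb,\bh).
\end{equation}
For $\bh=\bz$ this is VCG with Clarke payments, so
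$u_j^{\vcg}(\bv)=R_j(\bv,\bz)$.

\begin{definition}
Let $0<\delta<1$ and $\kappa=2r(1-\delta)/\delta$. The mechanism $\hvcg$
collects bids in $[0,1]$, sets $\bh=\bz$, and repeats the following round,
with fresh randomness each time:
\begin{itemize}
\item With probability $\kappa/(\kappa+n)$, run $\vcg_\bh$ and stop.
\item Otherwise, choose an agent $j$ and a number $z\in[0,1]$ uniformly
and independently, and add $z$ to $h_j$.
\end{itemize}
\end{definition}

The handicaps do not depend on the bids, and the mechanism need not know
$\gamma$. It evaluates $\MSW$ at most $r+1$ times, possibly with negative
weights. We use two properties of the final vector $\bh$.

\begin{lemma}\label{lem:h}
\begin{enumerate}
\item[(a)] For any fixed set of at most $2r$ agents, the probability that
all their handicaps are zero is at least $1-\delta$.
\item[(b)] For every bounded measurable $f:\R^n_{\ge0}\to\R_{\ge0}$,
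\[
\sum_{j=1}^n\E\Big[\int_0^1f(\bh+z\be_j)\,dz-f(\bh)\Big]\ \le\ \kappa\,\E f(\bh).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The process stops before choosing any of $m$ given agents with
probability $\kappa/(\kappa+m)$, and $\kappa/(\kappa+2r)=1-\delta$. This
gives (a). Conditioning on the first round gives
\[
(\kappa+n)\,\E f(\bh)=\kappa f(\bz)+\sum_{j=1}^n\E\int_0^1f(\bh+z\be_j)\,dz ,
\]
and (b) follows because $f(\bz)\ge0$.
\end{proof}

\subsection{Thresholds}\label{sec:thresholds}

Fix an agent $i$ and the bids $\bb_{-i}$. For a given $\bh$, maximize
$\sum_{j\in S\setminus\{i\}}(b_j-h_j)$ over the feasible sets that omit
$i$. Call the maximum $W^0(\bh)$ and the first maximizer $S^0(\bh)$.
Define $W^1(\bh)$ and $S^1(\bh)$ in the same way, over the feasible sets
that contain $i$. The \emph{threshold} of agent $i$ is
\[
\theta(\bh)=h_i+W^0(\bh)-W^1(\bh).
\]
The set served is $S^0$ if $b_i<\theta$, it is $S^1$ if $b_i>\theta$, and
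it is one of these two if $b_i=\theta$. Moreover,
\begin{equation}\label{eq:msw}
\MSW(\bb-\bh)=W^0(\bh)+(b_i-\theta(\bh))^+ .
\end{equation}
Hence $R_i=(b_i-\theta)^+-(-\theta)^+$. So agent $i$ pays $\theta^+$ if
she is served, and nothing otherwise. In particular, every $\vcg_\bh$ is
truthful for standard agents.

We also have
\begin{equation}\label{eq:positive}
\Pr[c<\theta(\bh)<c']>0\qquad\text{whenever }0\le c<c'\le1 .
\end{equation}
Indeed, with positive probability $h_j>1$ for all $j\ne i$ and
$c<h_i<c'$. In that event $S^0=\emptyset$, $S^1=\{i\}$ and $\theta=h_i$.

\subsection{The Influence of a Bid}

\begin{theorem}\label{thm:influence}
In $\hvcg$, fix an agent $i$ and arbitrary bids and values of the other
agents. Regard $x_i$ and the base utilities $u_j$ as functions of the bid
of $i$. Then for $0\le c<c'\le1$,
\[
\sum_{j\ne i}|u_j(c')-u_j(c)|\ \le\ \frac{4r}{\delta}\,\big(x_i(c')-x_i(c)\big).
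\]
\end{theorem}
\begin{proof}
For fixed $\bh$, let $\Delta X_j$ and $\Delta R_j$ be the changes in $X_j$
and $R_j$ when the bid of $i$ goes from $c$ to $c'$. Put
$P=\E\,\Delta X_i=x_i(c')-x_i(c)$. Let $J(\bh)=S^0(\bh)\cup S^1(\bh)$.
This set contains $i$ and has at most $2r$ members. We bound the two
terms of \eqref{eq:split} separately.

The set served changes only when $\Delta X_i=1$, and then only within
$J(\bh)$. Since $|v_j-b_j|\le1$,
\begin{equation}\label{eq:allocpart}
\E\sum_{j\ne i}|(v_j-b_j)\,\Delta X_j|\le2rP .
\end{equation}

For the other term, let $f(\bh)$ be the indicator of $c<\theta(\bh)<c'$,
so that $\E f\le P$. Let $\phi(y)=(c'-y)^+-(c-y)^+$. By \eqref{eq:msw},
for $j\ne i$,
\[
\Delta R_j=\phi(\theta(\bh))-\phi(\theta(\bh+b_j\be_j)).
\]
As functions of $z$, both $W^0(\bh+z\be_j)$ and $W^1(\bh+z\be_j)$ are
continuous and piecewise linear, with slopes in $\{-1,0\}$. So
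$\theta(\bh+z\be_j)$ has slopes in $\{-1,0,1\}$. The function $\phi$ has
slope $-1$ on $(c,c')$ and is constant on either side. Therefore the
derivative of $z\mapsto\phi(\theta(\bh+z\be_j))$ is at most
$f(\bh+z\be_j)$ in absolute value, except at finitely many points. Since
$b_j\le1$,
\[
|\Delta R_j|\le\int_0^1f(\bh+z\be_j)\,dz .
\]
If $j\notin J(\bh)$, raising $h_j$ changes neither $W^0$ nor $W^1$. For
such $j$ we have $\Delta R_j=0$, and the integral equals $f(\bh)$. Thus
\[
\sum_{j\ne i}|\Delta R_j|
\le\sum_{j\in J(\bh)}\int_0^1f(\bh+z\be_j)\,dz
=|J(\bh)|\,f(\bh)+\sum_{j=1}^n\Big[\int_0^1f(\bh+z\be_j)\,dz-f(\bh)\Big].
\]
By Lemma~\ref{lem:h}(b), the expectation of the right-hand side is at most
$(2r+\kappa)\E f\le(2r/\delta)P$. Adding \eqref{eq:allocpart} proves the
theorem.
\end{proof}

\section{Externality Resistant Auctions}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
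Consider a setting of rank $r$, with any number of agents. Let
$0<\delta<1$ and $\epsilon>0$, and suppose that
\[
\gamma\le\frac{\epsilon\,\delta}{12\,r^2}.
\]
Then $\hvcg$ strictly implements the following predicate in undominated
strategies: for every agent $j$,
\[
(1-\delta)\,u_j^{\vcg}(\bv)-\epsilon\ \le\ u_j\ \le\ u_j^{\vcg}(\bv)+\delta+\epsilon .
\]
If $\cF$ consists of the independent sets of a matroid, then
$\gamma\le\epsilon\delta/(12r)$ suffices.
\end{theorem}

\begin{proof}
Let $\eta=4r\gamma/\delta$ and $D_i(t_i)=[v_i-\eta,v_i+\eta]\cap[0,1]$.
We first show that a bid outside this interval is strictly dominated by
the nearest endpoint.

Fix the bids and values of the others. Let $c<c'$ be two bids of agent
$i$, and let $P=x_i(c')-x_i(c)$. For fixed $\bh$, raising her bid from $c$
to $c'$ changes her base utility only if it turns her from a loser into a
winner. This has probability $P$. When it happens, $\theta\in[c,c']$ and
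the change is $v_i-\theta$. With \eqref{eq:positive}, this gives
\[
(v_i-c')P<u_i(c')-u_i(c)<(v_i-c)P .
\]
By Theorem~\ref{thm:influence}, $\sum_{j\ne i}\gamma_{ij}u_j$ changes by at
most $\eta P$ in absolute value. Hence
\[
(v_i-\eta-c')P<\widehat u_i(c')-\widehat u_i(c)<(v_i+\eta-c)P .
\]
Taking $c=v_i+\eta$ shows that this bid strictly dominates every higher
bid. Taking $c'=v_i-\eta$ shows that this bid strictly dominates every
lower bid.

Now suppose that $|b_i-v_i|\le\eta$ for all $i$, and fix an agent $j$.
Handicaps never increase the weight of a set. So if no member of $S(\by)$
is handicapped, then $S(\by-\bh)=S(\by)$ and $\MSW(\by-\bh)=\MSW(\by)$.
Apply Lemma~\ref{lem:h}(a) to $S(\bb)\cup S(\bb-b_j\be_j)$. With
probability at least $1-\delta$,
\begin{equation}\label{eq:same}
S(\bb-\bh)=S(\bb)\quad\text{and}\quad R_j(\bb,\bh)=R_j(\bb,\bz).
\end{equation}
We always have $0\le R_j\le1$, so \eqref{eq:split} yields
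\begin{equation}\label{eq:sandwich}
(1-\delta)R_j(\bb,\bz)-\eta\ \le\ u_j\ \le\ R_j(\bb,\bz)+\delta+\eta .
\end{equation}
Moving every coordinate by at most $\eta$ changes $\MSW$ by at most
$r\eta$. Therefore
\begin{equation}\label{eq:lip}
|R_j(\bb,\bz)-u_j^{\vcg}(\bv)|\le2r\eta .
\end{equation}
The predicate follows, because
$(2r+1)\eta\le12r^2\gamma/\delta\le\epsilon$.

In a matroid, the greedy algorithm shows that
$R_j(\bb,\bz)=(b_j-\theta_j)^+$, where
\[
\theta_j=\max_{\text{circuits }C\ni j}\ \min_{l\in C\setminus\{j\}}b_l ,
\]
and $\theta_j=0$ if no circuit contains $j$. Replacing $\bb$ by $\bv$
changes $\theta_j$ by at most $\eta$. So the right-hand side of
\eqref{eq:lip} improves to $2\eta$, and by \eqref{eq:sandwich} it is
enough that $3\eta=12r\gamma/\delta\le\epsilon$.
\end{proof}

Welfare and revenue are protected as well. Let $\Rev(\bv)$ be the revenue
of VCG on bids $\bv$.

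\begin{corollary}
Let $\eta=4r\gamma/\delta$. With undominated bids, the expected welfare of
$\hvcg$ is at least $(1-\delta)(\MSW(\bv)-2r\eta)$, and its expected
revenue is at least $(1-\delta)(\Rev(\bv)-r(2r+1)\eta)$.
\end{corollary}
\begin{proof}
The true welfare of $S(\bb)$ is at least $\MSW(\bv)-2r\eta$, and this set
is served with probability at least $1-\delta$. Payments are nonnegative,
so \eqref{eq:same}, applied to each agent, shows that the expected revenue
is at least $(1-\delta)\Rev(\bb)$. Finally, by \eqref{eq:lip},
\[
\Rev(\bb)=\MSW(\bb)-\sum_{j\in S(\bb)}R_j(\bb,\bz)\ge\Rev(\bv)-r\eta-2r^2\eta .
\qedhere
\]
\end{proof}

\section{Limits of Externality Resistance}

Giving every agent one dollar satisfies \eqref{eq:utopia}, so an
impossibility result has to exclude gifts. A mechanism makes \emph{no
positive transfers} if all its expected payments $p_i$ are nonnegative.
Both $\rvcg$ and $\hvcg$ have this property.

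In the \emph{two-group setting} of rank $r$, there are disjoint groups $A$
and $B$ of $r$ agents each. The feasible sets are the subsets of $A$ and
the subsets of $B$. Any further agents can only be served alone. This is
an auction of the cells of an $r\times r$ grid, in which the members of
$A$ want the rows and the members of $B$ want the columns.

\begin{theorem}\label{thm:lower}
There are absolute constants $C,\epsilon_0>0$ such that the following
holds. Let $r\ge2$, $n\ge2r$, and $\epsilon,\delta\ge0$ with
$0<\epsilon+\delta\le\epsilon_0$. Suppose that a mechanism for the
two-group setting, with arbitrary message spaces and no positive
transfers, implements \eqref{eq:utopia} in undominated strategies. Then
\[
\gamma\le C\,\frac{(\epsilon+\delta)^2}{r^2}.
\]
\end{theorem}

For identical items, we exclude gifts by bounding the error in both
directions.

\begin{theorem}\label{thm:items}
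Let $n>r\ge1$, let $\cF$ consist of all sets of at most $r$ agents, and let
$0<\epsilon\le1/8$. If a mechanism implements the predicate
``$|u_j-u_j^{\vcg}(\bv)|\le\epsilon$ for all $j$'' in undominated
strategies, then $\gamma\le128\,\epsilon^2/r$.
\end{theorem}

\subsection{Chains and Walks of Messages}

There is no revelation principle for this solution concept
\cite{Carroll}, so we must work with the messages themselves. Fix a
mechanism and sets $D_i(t_i)$ as in Section~\ref{sec:concept}.
\begin{itemize}
\item A \emph{play} of agent $i$ is a type $t_i$ together with a message in
$D_i(t_i)$. The implemented predicate holds at every profile of plays.
\item A \emph{mixed play} is a finitely supported distribution over plays.
Agents randomize independently, and we extend $x_i$ and $u_i$ to mixed
plays by taking expectations.
\item For a type $t_i$ and a message $m$, we fix a message
$\pi(t_i,m)\in D_i(t_i)$ that weakly dominates $m$ for $t_i$. It may be
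$m$ itself.
\end{itemize}

The first lemma is a discrete form of the envelope inequality of
Yamashita \cite{Yamashita}.

\begin{lemma}\label{lem:chain}
Assume no positive transfers. For any agent $i$, value $V\in(0,1]$ and
integer $Q\ge1$, there are plays $\mu_0,\dots,\mu_Q$, where $\mu_p$ has the
standard type of value $Vp/Q$, such that against all plays of the others,
\[
\frac{u_i(\mu_Q)}{V}\le\frac1Q\sum_{p=1}^Qx_i(\mu_p).
\]
\end{lemma}
\begin{proof}
Take any play $\mu_Q$ of the required type. Obtain the message of
$\mu_{p-1}$ by applying $\pi$, for the type of $\mu_{p-1}$, to the message
of $\mu_p$. Then $u_i(\mu_{p-1})\ge u_i(\mu_p)-(V/Q)x_i(\mu_p)$. Sum over
$p$ and use $u_i(\mu_0)\le0$.
\end{proof}

The second lemma is a kind of converse to Theorem~\ref{thm:influence}: an
agent who is rarely served cannot have much influence on the others. It
adapts cycle monotonicity \cite{Rochet} to undominated strategies. Going
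around a cycle of types need not return us to the message we started
from, so we use a long random walk instead.

\begin{lemma}\label{lem:walk}
Suppose that all base utilities lie in $[-2,2]$ at every profile of plays.
Fix an agent $i$, a set $J$ of other agents, a number $\xi>0$, and values
$\beta_l=\beta_0+l\Delta\in[0,1]$ for $0\le l\le N$, where $\Delta>0$ and
$N\ge1$. Let $w=\sum_{j\in J}u_j$. Then agent $i$ has mixed plays
$\sigma_0,\dots,\sigma_N$ and $\tau_0,\dots,\tau_{N-1}$, with value
$\beta_l$ in $\sigma_l$ and in $\tau_l$, such that against all mixed plays
of the others,
\[
\gamma\sum_{l=1}^N\big(w(\tau_{l-1})-w(\sigma_l)\big)\ \le\ \Delta\cdot x_i(\sigma_N)+\xi .
\]
\end{lemma}
\begin{proof}
We may assume $\gamma>0$. Let $T_l$ be the standard type of value
$\beta_l$. Let $\bar T_l$ be the type of value $\beta_l$ with
$\gamma_{ij}=-\gamma$ for $j\in J$ and $\gamma_{ij}=0$ otherwise. Form a
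directed graph from the $N$ triangles
\[
T_{l-1}\to T_l\to\bar T_{l-1}\to T_{l-1},\qquad 1\le l\le N .
\]
Let $Y^0,\dots,Y^K$ be a walk that always follows a uniformly random
outgoing arc, with $Y^0$ drawn in proportion to out-degree. In-degrees
equal out-degrees, so this distribution is stationary. Thus each step uses
each arc with probability $1/(3N)$.

Fix any message $m^{-1}$ and put $m^s=\pi(Y^s,m^{s-1})$ for $s\ge0$. For a
vertex $T$, let $\sigma_T$ be the distribution of the play $(Y^s,m^s)$
conditioned on $Y^s=T$, where $s$ is uniform in $\{0,\dots,K-1\}$. Set
$\sigma_l=\sigma_{T_l}$ and $\tau_l=\sigma_{\bar T_l}$. These mixed plays
do not depend on what the other agents do.

Now fix plays of the others. Let $H(T,m)$ be $\widehat u_i$ for type $T$
and message $m$. By domination,
$H(Y^{s+1},m^s)\le H(Y^{s+1},m^{s+1})$. Therefore
\[
\sum_{s=0}^{K-1}\big(H(Y^{s+1},m^s)-H(Y^s,m^s)\big)
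\le H(Y^K,m^K)-H(Y^0,m^0)\le4(1+n\gamma).
\]
Given $Y^s$, the next vertex is independent of $m^s$. Taking expectations,
\[
\frac K{3N}\sum_{\text{arcs }T\to T'}\E_{(T,m)\sim\sigma_T}\big[H(T',m)-H(T,m)\big]\le4(1+n\gamma).
\]
The three arcs of the $l$-th triangle contribute, in order,
\[
\Delta\cdot x_i(\sigma_{l-1}),\qquad
-\Delta\cdot x_i(\sigma_l)-\gamma w(\sigma_l),\qquad
\gamma w(\tau_{l-1}).
\]
The terms in $x_i$ telescope to
$\Delta\cdot(x_i(\sigma_0)-x_i(\sigma_N))\ge-\Delta\cdot x_i(\sigma_N)$.
Choosing $K\ge12N(1+n\gamma)/\xi$ proves the inequality against all plays,
and averaging extends it to mixed plays.
\end{proof}

\subsection{Identical Items}

\begin{proof}[Proof of Theorem~\ref{thm:items}]
Let $J$ be a set of $r$ agents with value $1$, let $i\notin J$, and give
all remaining agents value $0$. Fix plays for everyone but $i$. Under VCG,
agent $i$ has utility $0$ whatever her value, and each member of $J$ has
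utility $1-v_i$.

Consider a play of $i$ with value $1/2$ that is served with probability
$x$. Its base utility is at least $-\epsilon$. The standard type of value
$1$ would get at least $x/2-\epsilon$ from the same message, so that type
has a play that gets at least as much. Hence $x/2-\epsilon\le\epsilon$,
that is, $x\le4\epsilon$.

The predicate keeps base utilities in $[-2,2]$. Apply
Lemma~\ref{lem:walk} with
$N=\lfloor1/(8\epsilon)\rfloor\ge1/(16\epsilon)$, $\beta_0=0$ and
$\Delta=1/(2N)\ge4\epsilon$. Each term of the sum is at least
$r(\Delta-2\epsilon)\ge r\Delta/2$. So
$\gamma Nr\Delta/2\le4\epsilon\Delta+\xi$ for every $\xi>0$, which gives
$\gamma\le8\epsilon/(Nr)\le128\epsilon^2/r$.
\end{proof}

\subsection{Two Groups}

To gain a second factor of $r$, we let about $r$ losers set the prices
together, each with a step $\Delta$ of order $\epsilon/r$. The mechanism
can hide the step of one loser inside its error $\epsilon$, but it cannot
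hide all their steps at once. The next lemma makes this precise. It
includes a cutoff function, because Lemma~\ref{lem:walk} is useful only
when the two groups have nearly the same total value.

Let $L=1/16$. Fix an infinitely differentiable function $\rho:\R\to[0,1]$
that equals $1$ on $[-L,L]$ and vanishes outside $(-2L,2L)$.

\begin{lemma}\label{lem:average}
There are an absolute constant $C_0\ge1$ and a random function
$\Lambda:\R\to[0,1]$ with the following property. For every $k$, every
multilinear $F:[0,1]^k\to\R$, and all reals $t,y_1,\dots,y_k$ with
$|t-y_i|\le1/2$,
\[
\Big|\,\E\sum_{i=1}^k\rho(t-y_i)\,(\partial_iF)\big(\Lambda(y_1),\dots,\Lambda(y_k)\big)\Big|
\le C_0\max|F| .
\]
\end{lemma}

What matters is that $C_0$ does not depend on $k$. The proof is in the
appendix.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
VCG utilities lie in $[0,1]$, so after replacing $\epsilon$ by
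$\epsilon+\delta$ we may assume $\delta=0$. Put
\[
k=r-1,\qquad C_1=2720\,C_0,\qquad \epsilon_0=1/C_1,\qquad
N=\lfloor k/(C_1\epsilon)\rfloor,\qquad \Delta=L/N .
\]
Then $N\ge k$ and $N\ge k/(2C_1\epsilon)$. At every profile of plays, base
utilities lie in $[-\epsilon,1]$.

Write $A=\{a_0,\dots,a_k\}$ and $B=\{0,\dots,k\}$. All further agents use
fixed plays of value $0$. Let $g$ be the total value of $A$ minus the
total value of $B$. Then
\begin{equation}\label{eq:vcg2}
u_j^{\vcg}=g^+-(g-v_j)^+\quad(j\in A),\qquad
u_j^{\vcg}=(-g)^+-(-g-v_j)^+\quad(j\in B).
\end{equation}

\medskip\noindent\emph{The values.}
We call agents $1,\dots,k$ the \emph{price setters}. Their values will be
among $\beta_l=1/2+l\Delta$, $0\le l\le N$. For a vector
$\ell\in\{1,\dots,N\}^k$, let $s(\ell)=\Delta\sum_i\ell_i$. Among all
closed intervals of length $L$, choose one, $[s^*,s^*+L]$, that contains
$s(\ell)$ for the largest number $M$ of vectors $\ell$. We may take $s^*$
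to be one of the numbers $s(\ell)$, so $0\le s^*\le kL$. Let
\[
\alpha=\frac12+\frac{s^*+4L}{k}\ \in\ \Big[\frac12,\frac{13}{16}\Big],
\]
and fix an integer $Q\ge17/\epsilon$. The other members of the two groups
play as follows.
\begin{itemize}
\item Agent $a_0$ uses a fixed play of value $L$.
\item For $j\ge1$, agent $a_j$ uses the play $\mu^j_Q$, where
$\mu_0^j,\dots,\mu_Q^j$ are given by Lemma~\ref{lem:chain} with
$V=\alpha$.
\item Agent $0$ uses $\nu_q$, with $q$ uniform in $\{1,\dots,Q\}$, where
$\nu_0,\dots,\nu_Q$ are given by Lemma~\ref{lem:chain} with $V=L$.
\end{itemize}
Call the values of the price setters \emph{balanced} if
$|\sum_{i=1}^k(v_i-1/2)-s^*|\le3L$. In that case
\[
g=5L+s^*-\sum_{i=1}^k(v_i-1/2)-v_0\ \in\ [L,8L]\subseteq[L,\alpha].
\]
By \eqref{eq:vcg2}, the VCG utility of $a_0$ is then $L$, and that of each
of $a_1,\dots,a_k$ is $g$.

\medskip\noindent\emph{Two estimates.}
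Fix any plays of the price setters with balanced values. Since
$Lx_{a_0}\ge u_{a_0}\ge L-\epsilon$, and no price setter is ever served
together with $a_0$,
\begin{equation}\label{eq:rare}
x_i\le16\epsilon\qquad(1\le i\le k).
\end{equation}
Next, for $1\le j\le k$, let $e_j=\E_q[u_{a_j}-u_{a_j}^{\vcg}]$. We claim
that
\begin{equation}\label{eq:twosided}
|e_j|\le17\epsilon .
\end{equation}
The predicate gives $e_j\ge-\epsilon$. For the other direction, vary only
the plays of $a_j$ and $0$, and let $p$ also be uniform in
$\{1,\dots,Q\}$. These two agents are never served together, so
Lemma~\ref{lem:chain} gives
\begin{equation}\label{eq:rectangle}
\frac1\alpha\,\E_q\,u_{a_j}(\mu^j_Q,\nu_q)+\frac1L\,\E_p\,u_0(\mu^j_p,\nu_Q)
\le\E_p\E_q\,(x_{a_j}+x_0)(\mu^j_p,\nu_q)\le1 .
\end{equation}
Consider the left-hand side with VCG utilities in place of $u_{a_j}$ and
$u_0$. By \eqref{eq:vcg2}, the VCG utility of $a_j$ at value $\alpha$ is
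the length of $\{v_{a_j}\in[0,\alpha]:g>0\}$. Likewise, that of agent $0$
at value $L$ is the length of $\{v_0\in[0,L]:g<0\}$. If the averages were
over the whole intervals $[0,L]$ and $[0,\alpha]$, the two terms would be
the fractions of the rectangle $[0,\alpha]\times[0,L]$ on which $g>0$ and
$g<0$. These add up to $1$. Both utilities are $1$-Lipschitz in the value
being averaged, so passing to the grids loses at most
$(L/\alpha+\alpha/L)/Q\le\epsilon$.

The VCG expression is therefore at least $1-\epsilon$. Subtract it from
\eqref{eq:rectangle} and use $u_0\ge u_0^{\vcg}-\epsilon$. This gives
$e_j/\alpha-16\epsilon\le\epsilon$, which proves \eqref{eq:twosided}.

\medskip\noindent\emph{One price setter.}
For each price setter $i$, take mixed plays $\sigma^i_l,\tau^i_l$ from
Lemma~\ref{lem:walk}, with $J=\{a_1,\dots,a_k\}$ and $\xi=\epsilon\Delta$.
Given $\ell\in\{1,\dots,N\}^k$ and $\lambda\in[0,1]^k$, let each $i$
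independently use $\tau^i_{\ell_i-1}$ with probability $\lambda_i$, and
$\sigma^i_{\ell_i}$ otherwise. Let $F_\ell(\lambda)$ be the resulting
expectation of $\frac1k\sum_{j=1}^k(u_{a_j}-u_{a_j}^{\vcg})$. This function
is multilinear in $\lambda$. Define the weights
\[
\rho_i(\ell)=\rho\big(s(\ell)-s^*-\ell_i\Delta\big),
\]
and note that $\rho_i(\ell)$ does not depend on $\ell_i$.

Suppose that $\rho_i(\ell)>0$. Then
$|\Delta\sum_{j\ne i}\ell_j-s^*|<2L$. The random choices of the other price
setters lower their total value by at most $k\Delta\le L$, and
$v_i-1/2\in[0,L]$. So the values are balanced, whichever $\beta_l$ agent
$i$ has. In particular, $\max|F_\ell|\le17\epsilon$ by
\eqref{eq:twosided}.

When $i$ switches from $\sigma^i_{\ell_i}$ to $\tau^i_{\ell_i-1}$, the gap
$g$ rises by $\Delta$. Hence $w$ changes by
$k(\Delta+\partial_iF_\ell(\lambda))$, where $\partial_iF_\ell$ does not
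depend on $\lambda_i$. Lemma~\ref{lem:walk} and \eqref{eq:rare} now show
that, for every $\ell_{-i}$ with $\rho_i(\ell)>0$ and every
$\lambda_{-i}$,
\begin{equation}\label{eq:line}
\sum_{\ell_i=1}^N\Big[\gamma k\big(\Delta+\partial_iF_\ell(\lambda)\big)-\frac{17\epsilon\Delta}{N}\Big]\le0 .
\end{equation}

\medskip\noindent\emph{All price setters.}
Substitute $\lambda_j=\Lambda(\ell_j\Delta)$ for all $j$ in
\eqref{eq:line}. This is allowed because $\lambda_{-i}$ then depends only
on $\ell_{-i}$, and $\lambda_i$ plays no role. Multiply by $\rho_i(\ell)$,
sum over $\ell_{-i}$ and $i$, and take the expectation over $\Lambda$.
With $Z=\sum_\ell\sum_i\rho_i(\ell)$, we obtain
\begin{equation}\label{eq:total}
\gamma k\Big(Z\Delta+\sum_\ell\E\sum_{i=1}^k\rho_i(\ell)\,
(\partial_iF_\ell)\big(\Lambda(\ell_1\Delta),\dots,\Lambda(\ell_k\Delta)\big)\Big)
\le\frac{17\epsilon\,Z\Delta}{N}.
\end{equation}
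If $s(\ell)\in[s^*,s^*+L]$, then $\rho_i(\ell)=1$ for every $i$. So
$Z\ge kM$. If some $\rho_i(\ell)$ is positive, then
$s(\ell)-s^*\in[-2L,3L]$. By the choice of $s^*$, there are at most $5M$
such vectors $\ell$. For each of them, Lemma~\ref{lem:average} with
$t=s(\ell)-s^*$ and $y_i=\ell_i\Delta$ shows that its term in
\eqref{eq:total} is at least $-17C_0\epsilon$. Dividing by $Z\Delta$,
\[
\gamma k\Big(1-\frac{85\,C_0\,\epsilon}{k\Delta}\Big)\le\frac{17\epsilon}{N}.
\]
Since $k\Delta=k/(16N)\ge C_1\epsilon/16=170\,C_0\epsilon$, the factor in
parentheses is at least $1/2$. Therefore
\[
\gamma\le\frac{34\,\epsilon}{kN}\le\frac{68\,C_1\epsilon^2}{k^2}\le\frac{272\,C_1\epsilon^2}{r^2}.
\qedhere
\]
\end{proof}

Applying Theorem~\ref{thm:main} with both parameters equal to
$\epsilon/2$, we get matching bounds.

\begin{corollary}
Let $0<\epsilon\le\epsilon_0$.
\begin{enumerate}
\item Consider mechanisms with no positive transfers that implement
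$u_j\ge u_j^{\vcg}(\bv)-\epsilon$ for all $j$. The supremum of the $\gamma$
that can be tolerated in all settings of rank $r\ge2$ is
$\Theta(\epsilon^2/r^2)$. For all settings with $n\ge4$ agents, it is
$\Theta(\epsilon^2/n^2)$.
\item For $r\ge1$ identical items and $n>r$ agents, the supremum of the
$\gamma$ for which $|u_j-u_j^{\vcg}(\bv)|\le\epsilon$ can be implemented
for all $j$ is $\Theta(\epsilon^2/r)$.
\end{enumerate}
In each case $\hvcg$ is optimal up to a constant factor.
\end{corollary}

\noindent{\em Remark:}
The impossibility proofs use no altruistic types. They remain valid when
all $\gamma_{ij}$ are known to lie in $[-\gamma,0]$.

\section{Discussion}

The worst-case distance to Utopia is of order $r\sqrt\gamma$, as long as
this quantity is small. It is governed by the number of winners, and a
crowd of spiteful losers adds nothing to it.

Several questions remain. Our bounds match when $\delta=O(\epsilon)$. What
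is the exact tradeoff when the multiplicative loss $\delta$ is much larger
than the additive loss $\epsilon$? Theorem~\ref{thm:items} bounds the
error in both directions. Can a seller of identical items tolerate more
spite if she only has to protect the bidders, and is willing to lose
revenue? Which property of $\cF$ places a setting between the tolerance
$\epsilon^2/r$ of identical items and the tolerance $\epsilon^2/r^2$ of
two groups? Finally, Theorem~\ref{thm:influence} relies on each agent
having a single threshold. Is there an analogue for multi-dimensional
types?

\appendix
\section{Averaging with a Smooth Cutoff}

\begin{proof}[Proof of Lemma~\ref{lem:average}]
List the functions $1,\cos2\pi y,\sin2\pi y,\cos4\pi y,\sin4\pi y,\dots$ as
$\psi_1,\psi_2,\dots$. The $1$-periodic extension of the restriction of
$\rho$ to $[-1/2,1/2]$ is infinitely differentiable. Expand its translates
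in Fourier series and integrate by parts four times. This gives a constant
$K_0$, depending only on $\rho$, and coefficients $c_p(t)$ with
$|c_p(t)|\le K_0/p^4$, such that
\begin{equation}\label{eq:fourier}
\rho(t-y)=\sum_{p\ge1}c_p(t)\,\psi_p(y)\qquad\text{whenever }|t-y|\le1/2 .
\end{equation}
Let $\zeta_1,\zeta_2,\dots$ be independent and uniform in $[-1,1]$, and
define
\[
\Lambda(y)=\frac12+\sum_{p\ge1}\frac{\zeta_p\,\psi_p(y)}{4p^2}.
\]
Since $\sum_p1/(4p^2)<1/2$, the values of $\Lambda$ lie in $[0,1]$.

Let $G=F(\Lambda(y_1),\dots,\Lambda(y_k))$. Below, $\partial_iF$ is
evaluated at this same point. By the chain rule,
\[
\frac{\partial G}{\partial\zeta_p}=\frac1{4p^2}\sum_{i=1}^k\psi_p(y_i)\,\partial_iF .
\]
The average of the left-hand side over $\zeta_p$ is half the difference
between the values of $G$ at $\zeta_p=1$ and $\zeta_p=-1$. So it is at most
$\max|F|$ in absolute value, and
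\[
\Big|\,\E\sum_{i=1}^k\psi_p(y_i)\,\partial_iF\Big|\le4p^2\max|F| .
\]
The series \eqref{eq:fourier} converges absolutely and uniformly, and each
$\partial_iF$ is bounded, so we may sum term by term:
\[
\Big|\,\E\sum_{i=1}^k\rho(t-y_i)\,\partial_iF\Big|
\le\sum_{p\ge1}\frac{K_0}{p^4}\cdot4p^2\max|F|\le7K_0\max|F| .
\]
Take $C_0=\max(1,7K_0)$.
\end{proof}

\end{document}
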